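\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}}

\begin{document}

\title{Holomorphic spheres of constant curvature in Grassmannians and an
application to minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Calabi, a holomorphic sphere of constant curvature in $\CP^n$ has
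degree at most $n$. Delisle, Hussin and Zakrzewski conjectured that in the complex
Grassmannian $G(m,n)$ the degree is likewise bounded by the dimension $m(n-m)$.
We show that the conjecture is false. There is an explicit holomorphic sphere of
constant curvature and degree $14$ in $G(3,7)$, and there is one of degree $26$ in
$G(4,9)$. Both consist of isotropic subspaces, and both are found by turning planes
through suitable angles. As an application, we determine the dimensions $N$ for which
a minimal surface in $\R^N$ can have a Gauss image of constant curvature and of the
maximal degree $N-1$.
\end{abstract}

\section{Introduction}

A classical theorem of Calabi \cite{Ca} says that a holomorphic sphere of constant
curvature in $\CP^n$ is a Veronese curve in some linear subspace, so that its degree
cannot exceed $n$. The Grassmannian $G(m,n)$ of $m$-dimensional subspaces of $\C^n$
contains a natural counterpart of the largest Veronese curve, namely, the curve of
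osculating $m$-planes of the Veronese curve of $\CP^{n-1}$. It has constant curvature,
and its degree $m(n-m)$ is the dimension of the Grassmannian; see \cite{BJRW}.
Delisle, Hussin and Zakrzewski \cite[Conjecture 1]{DHZ} conjectured that no holomorphic
sphere of constant curvature in $G(m,n)$ has a larger degree. Equivalently, the
curvature should never be less than $4/(m(n-m))$. In this paper, we disprove the
conjecture. We construct spheres of degree $14$ in $G(3,7)$ and of degree $26$ in
$G(4,9)$, where the conjectured maxima are $12$ and $20$.

These spheres have been studied both as minimal surfaces and as solutions of the
Grassmannian sigma model. Calabi's rigidity is already lost in $G(2,4)$, where Chi and
Zheng \cite{CZ} found a continuous family of degree two. Li and Yu \cite{LY} completed
the classification in that Grassmannian, and it follows from their list that the degree
is at most four. In $G(2,5)$, Jiao and Peng \cite{JP} classified the spheres that
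satisfy a nonsingularity condition, and Chi, Xie and Xu \cite{CXX2} found a
two-parameter family of degree six, which is again the conjectured maximum. The last
three authors also described in \cite{CXX1} the spheres of constant curvature that are
minimal both in a hyperquadric and in the ambient projective space. More recently,
further classification results for hyperquadrics were obtained in \cite{JJ}, and the
problem for minimal spheres in the unitary group was reduced in \cite{PR} to one about
holomorphic spheres in Grassmannians. We know of no earlier example whose degree exceeds
$m(n-m)$. The general upper bound furnished by Calabi's theorem is ${n\choose m}-1$.

Our construction bears some resemblance to one by Dajczer and Vlachos \cite{DV}. They
observed that if an ellipse of curvature of an elliptic surface is a circle, then the
plane that carries it can be turned through any angle without disturbing the metric or
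the fundamental forms of lower order. In their work the angle stays free and
parametrizes an associated family. Here we also turn planes in a way that preserves
most of the data, but we then spend the angles on the equations that remain. In the
first example two planes of the Frenet frame of a Veronese curve are turned until an
ellipse of order zero becomes a circle. In the second one a circle is turned in its own
plane, which preserves the algebraic constraints and the total length of the
coefficients while it redistributes their moduli. The proofs do not depend on the
theorems of \cite{DV}.

Several questions are left open. Our examples concern finitely many pairs $(m,n)$, none
of them with $m=2$, and we do not know the true maximal degree for any of these pairs.
Nor do we address the second conjecture in \cite{DHZ}, according to which every degree
up to $m(n-m)$ is attained. In the last section, we explain the first example in terms
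of minimal surfaces of Euclidean space whose Gauss image has constant curvature.

Finally, we point out that the other main ingredient is Cartan's description of maximal
isotropic subspaces by pure spinors \cite{Car}. On these subspaces the norm of the
Pl\"ucker vector is the square of the norm of the spinor. Thus a curve of degree $2d$
is controlled by an identity of degree $d$ only. The little that we need from this
theory is proved below.

\section{Preliminaries}

In this section we fix the normalizations, recall Calabi's theorem and state the
conjecture. Throughout the paper $\<\,,\,\>$ and $\|\;\|$ denote the Hermitian product
and norm of $\C^n$, whereas $x\cdot y=\sum_jx_jy_j$ is the complex bilinear product.
The vectors of the standard basis are denoted by $\epsilon_j$.
\vspace{1.5ex}

We give $\CP^N$ the Fubini--Study metric of holomorphic sectional curvature $4$, and
$G(m,n)$ the metric induced by the Pl\"ucker embedding. The \emph{degree} of a
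holomorphic map $f\colon\Sf^2=\C\cup\{\infty\}\to G(m,n)$ is the degree of its
Pl\"ucker image, and the area of $f$ is $\pi$ times the degree.

Let $A(z)$ be an $(n-m)\times m$ matrix of rational functions. Its graph
$$
f(z)=\{(\xi,A(z)\xi):\xi\in\C^m\}
$$
extends to a holomorphic map $f\colon\Sf^2\to G(m,n)$. By the Cauchy--Binet formula,
the induced metric is given away from the poles by
\be\label{metric}
ds^2=\partial_z\partial_{\bar z}\log\det(I+A^*A)\,|dz|^2 .
\ee
In particular, suppose that $A$ is polynomial and that
\be\label{round}
\det(I+A^*A)=(1+|z|^2)^d
\ee
for some $d\geq 1$. Then $ds^2=d\,(1+|z|^2)^{-2}|dz|^2$ on $\C$, and by continuity the
metric is round on all of $\Sf^2$. Hence $f$ is an immersion of constant curvature
$4/d$ and degree $d$.

The \emph{Veronese curve} of degree $d$ is the curve in $\CP^d$ with homogeneous
coordinates
$$
v_j(z)=\sqrt{{d\choose j}}\,z^j,\;\;\;0\leq j\leq d.
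$$
It satisfies $\sum_j|v_j|^2=(1+|z|^2)^d$, and its Frenet frame at $z=0$ is the standard
basis. We use the following result from \cite{Ca}.
\medskip

\noindent{\bf Calabi's theorem.} \emph{A connected holomorphic curve of constant
curvature in $\CP^N$ is, up to a unitary transformation, an open piece of the Veronese
curve of some degree $d\leq N$ in a linear subspace $\CP^d$. Its curvature is $4/d$.}
\medskip

It follows that a map $f$ that satisfies (\ref{round}) is an embedding. The statement
that we disprove is the following.
\medskip

\noindent{\bf Conjecture} (\cite{DHZ}). \emph{A holomorphic sphere of constant
curvature in $G(m,n)$ has degree at most $m(n-m)$.}
\medskip

A vector $x\in\C^N$ determines the possibly degenerate ellipse
$$
\mathcal{E}(x)=\{\re(e^{i\psi}x):\psi\in\R\}\subset\R^N.
$$
For $x\neq 0$ this is a circle if and only if $x\cdot x=0$. In that case, multiplying
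$x$ by $e^{i\theta}$ amounts to turning the plane of the circle. If $\varphi$ is a
holomorphic curve in $\C^N$, then $g=\re\int\varphi\,dz$ is at its regular points an
elliptic surface in the sense of \cite{DV}, and its ellipse of curvature of order zero
is homothetic to $\mathcal{E}(\varphi)$. This ellipse is a circle exactly when $g$ is
a conformal minimal immersion.

Lastly, a subspace of $\C^n$ is called \emph{isotropic} if the bilinear product vanishes
on it. Every quadratic form whose matrix is symmetric and unitary becomes the standard
one in suitable unitary coordinates. On $\C^{2m+1}=\C^m\oplus\C\oplus\C^m$ it is
convenient to use the form
\be\label{form}
2\,\xi\cdot\eta+\zeta^2,\;\;\;(\xi,\zeta,\eta)\in\C^m\oplus\C\oplus\C^m.
\ee

\section{The results for Grassmannians}

In this section, we state and prove the results that contradict the conjecture. The
first example is completely explicit, and it is extremal among curves of isotropic
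subspaces. The second one exceeds the conjectured bound by a wider margin.

\begin{theorem}\po\label{first}
There is a holomorphic embedding $f\colon\Sf^2\to G(3,7)$ of degree $14$ and constant
curvature $2/7$. Namely, $f(z)$ is the graph of
$$
A=\begin{pmatrix}
\sqrt2\,u_1&\sqrt2\,u_2&\sqrt2\,u_3\\
-u_1^2&w_3-u_1u_2&-w_2-u_1u_3\\
-w_3-u_1u_2&-u_2^2&w_1-u_2u_3\\
w_2-u_1u_3&-w_1-u_2u_3&-u_3^2
\end{pmatrix}
$$
where
$$
(u_1,u_2,u_3)=\big(\sqrt{21}\,z^2,\;\sqrt{35}\,z^4,\;\sqrt7\,z^6\big)
$$
and
$$
(w_1,w_2,w_3)=\frac{1}{\sqrt{364}}
\Big(\sqrt{21}\,(17z^5-5z),\;\sqrt{35}\,(3z^7-7z^3),\;-\sqrt7\,(15z^5+17z)\Big).
$$
The subspaces $f(z)$ are isotropic for (\ref{form}). Moreover, any holomorphic sphere
of constant curvature in $G(3,7)$ that consists of isotropic subspaces has degree at
most $14$.
\end{theorem}

\begin{theorem}\po\label{second}
There is a holomorphic embedding $f\colon\Sf^2\to G(4,9)$ of degree $26$ and constant
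curvature $2/13$.
\end{theorem}

The second example has enough excess to survive in some larger Grassmannians.

\begin{corollary}\po\label{list}
The conjecture is false in each of the Grassmannians
$$
G(3,7),\;G(4,7),\;G(4,9),\;G(5,9),\;G(4,10),\;G(5,10)\;\mbox{and}\;G(6,10).
$$
\end{corollary}

\subsection{The basic identities}

For a column vector $u\in\C^m$ and a skew-symmetric $m\times m$ matrix $a$, consider
the $(m+1)\times m$ matrix
$$
A(u,a)=\begin{pmatrix}\sqrt2\,u^t\\ a-uu^t\end{pmatrix}.
$$
The graph of a linear map $\xi\mapsto(\sqrt2\,u\cdot\xi,C\xi)$ is isotropic for
(\ref{form}) if and only if $C+uu^t$ is skew-symmetric. Thus the isotropic graphs are
exactly those of the matrices $A(u,a)$. We assume that $m\leq 4$ and set
$$
p_{ijk}=u_ia_{jk}-u_ja_{ik}+u_ka_{ij},\;\;\;i<j<k.
$$
We also set $p=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$ if $m=4$, and $p=0$ otherwise.
The numbers $1,u_i,a_{ij},p_{ijk},p$ are the components of the pure spinor of the graph.
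The following identity is classical, and we include a proof for completeness.

\begin{proposition}\po\label{spinor}
If $A=A(u,a)$, then
$$
\det(I+A^*A)=\Big(1+\sum_i|u_i|^2+\sum_{i<j}|a_{ij}|^2
+\sum_{i<j<k}|p_{ijk}|^2+|p|^2\Big)^2.
$$
\end{proposition}

\proof Consider the skew-symmetric matrix
$$
B=\begin{pmatrix}0&u^t\\-u&a\end{pmatrix}
$$
with rows and columns numbered from $0$ to $m$. We first show that
\be\label{AB}
\det(I+A^*A)=\det(I+B^*B).
\ee
Let $V\subset\C^{m+1}\oplus\C^{m+1}$ be the graph of $B$. Since $B$ is skew-symmetric,
the antilinear isometric involution $\sigma(\xi,\eta)=(\bar\eta,\bar\xi)$ maps $V$ onto
$V^\perp$. The vector $y=(\epsilon_0,-\epsilon_0)$ satisfies $\sigma y=-y$. Hence its
components in $V$ and $V^\perp$ have equal length. Since $\|y\|^2=2$, the component
$y'$ of $y$ in $V$ is a unit vector.

The vectors $b_j=(\epsilon_j,B\epsilon_j)$, $0\leq j\leq m$, form a basis of $V$ whose
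Gram determinant is $\det(I+B^*B)$. We have $\<b_0,y'\>=\<b_0,y\>=1$ and
$\<b_j,y'\>=\<b_j,y\>=-u_j$ for $j\geq 1$. Therefore, the vectors
$$
b_j'=b_j+u_jb_0=\big((u_j,\epsilon_j),\,(u_j,a\epsilon_j-u_ju)\big),\;\;\;1\leq j\leq m,
$$
span the orthogonal complement of $y'$ in $V$, and $b_0$ lies at distance one from that
complement. Thus the Gram determinant of $b_0,\ldots,b_m$ equals that of
$b_1',\ldots,b_m'$. By the expression above the latter is $\det(I+A^*A)$, and
(\ref{AB}) follows.

By the normal form for skew-symmetric matrices \cite{Yo}, there is a unitary matrix $U$
such that $U^tBU$ is a direct sum of a zero matrix and of blocks
$$
\begin{pmatrix}0&\lambda_j\\-\lambda_j&0\end{pmatrix},\;\;\;\lambda_j\geq 0.
$$
There are at most two blocks because $m+1\leq 5$. Setting $\lambda_j=0$ for a missing
block, we obtain
$$
\det(I+B^*B)=\big(1+\lambda_1^2+\lambda_2^2+\lambda_1^2\lambda_2^2\big)^2.
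$$
Let $\beta=\sum_{i<j}B_{ij}\,\epsilon_i\wedge\epsilon_j$. The norms of $\beta$ and
$\beta\wedge\beta$ are invariant under unitary congruence of $B$, and hence
$$
\|\beta\|^2=\lambda_1^2+\lambda_2^2\;\;\;\mbox{and}\;\;\;
\|\tfrac12\beta\wedge\beta\|^2=\lambda_1^2\lambda_2^2.
$$
The components of $\beta$ are the $u_i$ and the $a_{ij}$, while those of
$\frac12\beta\wedge\beta$ are the $p_{ijk}$ and $p$. This gives the result.
\qed\vspace{1.5ex}

For $m=4$ we only use the self-dual matrices
$$
a(x)=\begin{pmatrix}
0&x_1&x_2&x_3\\
-x_1&0&x_3&-x_2\\
-x_2&-x_3&0&x_1\\
-x_3&x_2&-x_1&0
\end{pmatrix},\;\;\;x\in\C^3.
$$
They obey the quaternion rule
\be\label{quat}
a(x)a(y)=-(x\cdot y)I-a(x\times y).
\ee
For $a=a(x)$, the definitions of $p$ and $p_{ijk}$ give
\be\label{selfdual}
p=x\cdot x\;\;\;\mbox{and}\;\;\;
(p_{234},-p_{134},p_{124},-p_{123})^t=a(x)u.
\ee

The next lemma provides the rotation used in the second example.

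\begin{lemma}\po\label{turn}
Let $\nu\in\R^3$ be a unit vector, let $u\in\C^4$ satisfy $a(\nu)u=iu$ and let $\rho>0$.
For a unit vector $e\in\R^3$ orthogonal to $\nu$, set
$$
x=\nu+\rho\,(e+i\,\nu\times e).
$$
Then $x\cdot x=1$, $a(x)u=iu$ and
\be\label{moduli}
|x_j|^2=\rho^2-(\rho^2-1)\nu_j^2+2\rho\,\nu_je_j,\;\;\;1\leq j\leq 3.
\ee
\end{lemma}

\proof The vector $e+i\,\nu\times e$ is isotropic and orthogonal to $\nu$, and thus
$x\cdot x=1$. By (\ref{quat}), we have
$$
a(\nu\times e)u=a(e)a(\nu)u=i\,a(e)u.
$$
Hence $a(e+i\,\nu\times e)u=0$, and therefore $a(x)u=iu$. Since $\nu,e,\nu\times e$ is
an orthonormal basis, we have $(\nu\times e)_j^2=1-\nu_j^2-e_j^2$. Substituting this in
$|x_j|^2=(\nu_j+\rho e_j)^2+\rho^2(\nu\times e)_j^2$ yields (\ref{moduli}).
\qed\vspace{1.5ex}

Observe that $\mathcal{E}(x-\nu)$ is a circle in the plane $\nu^\perp$. Turning $e$ in
this plane multiplies $x-\nu$ by a unit complex number. This leaves $\|x\|$ and all the
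quantities in (\ref{selfdual}) unchanged, but it does change the individual moduli
$|x_j|$.

We also need to control the moduli of the components of $u$. Set
$$
D_1=\diag(1,1,-1,-1),\;\;D_2=\diag(1,-1,1,-1),\;\;D_3=\diag(1,-1,-1,1).
$$

\begin{lemma}\po\label{eigen}
Given unit vectors $\nu,\omega\in\R^3$, there is a unit vector $u\in\C^4$ such that
$a(\nu)u=iu$ and
$$
\diag\big(|u_1|^2,\ldots,|u_4|^2\big)
=\frac14\Big(I-\sum_{j=1}^3\nu_j\omega_jD_j\Big).
$$
\end{lemma}

\proof By (\ref{quat}), the matrices $L_j=a(\epsilon_j)$ anticommute with each other and
have square $-I$. The matrix $D_j$ commutes with $L_j$ and anticommutes with $L_k$ for
$k\neq j$. It follows that the $M_j=D_jL_j$ are real skew-symmetric matrices with square
$-I$ that anticommute with each other and commute with every $L_k$. Hence
$$
J=a(\nu)\;\;\;\mbox{and}\;\;\;M=\sum_j\omega_jM_j
$$
are commuting real skew-symmetric matrices with square $-I$. Consequently,
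$$
\Pi=\frac14(I-iJ)(I+iM)=\frac14(I-iJ+iM+JM)
$$
is an orthogonal projection that satisfies $J\Pi=i\Pi$. The diagonals of $J$ and $M$
vanish. So does the diagonal of $L_jM_k=D_kL_kL_j$ for $j\neq k$, whereas
$L_jM_j=-D_j$. Thus the diagonal part of $\Pi$ is
$\frac14(I-\sum_j\nu_j\omega_jD_j)$. In particular $\Pi$ has trace one, and therefore
$\Pi=uu^*$ for a unit vector $u$. This vector has the desired properties.\qed

\subsection{The proofs}

\noindent{\it Proof of Theorem \ref{first}.} Let $v_0,\ldots,v_7$ be the components of
the Veronese curve of degree seven. We keep the even ones,
$$
(u_0,u_1,u_2,u_3)=(v_0,v_2,v_4,v_6),
$$
so that $u_0=1$. We turn the planes of $(v_7,v_3)$ and $(v_5,v_1)$ through angles $\phi$
and $\psi$, and change two signs, to obtain
$$
\begin{array}{ll}
w_0=\cos\phi\,v_7+\sin\phi\,v_3,&\;\;\;w_2=\sin\phi\,v_7-\cos\phi\,v_3,\vspace{1ex}\\
w_1=\cos\psi\,v_5+\sin\psi\,v_1,&\;\;\;w_3=\sin\psi\,v_5-\cos\psi\,v_1.
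\end{array}
$$
Whatever the angles are, we have
\be\label{seven}
\sum_{j=0}^3\big(|u_j|^2+|w_j|^2\big)=(1+|z|^2)^7.
\ee
On the other hand, the binomial coefficients being $1,7,21,35,35,21,7,1$, we find
$$
\sum_{j=0}^3u_jw_j=(14\cos\psi-34\cos\phi)\,z^7
+\big(\sqrt{35}\sin\phi+7\sqrt3\sin\psi\big)(z^3+z^{11}).
$$
Since $7^2+9\cdot 35=17^2+25\cdot 3=364$, we may choose the angles so that
$$
(\cos\phi,\sin\phi)=\frac{(7,\,3\sqrt{35})}{\sqrt{364}}\;\;\;\mbox{and}\;\;\;
(\cos\psi,\sin\psi)=\frac{(17,\,-5\sqrt3)}{\sqrt{364}}.
$$
Then both coefficients vanish, that is,
\be\label{null}
\sum_{j=0}^3u_jw_j=0.
\ee
For this choice $w_1,w_2,w_3$ are the polynomials in the statement, and
$$
w_0=\frac{7z^7+105z^3}{\sqrt{364}}.
$$

The matrix in the statement is $A(u,a)$ for $u=(u_1,u_2,u_3)^t$ and
$$
a_{23}=w_1,\;\;\;a_{13}=-w_2,\;\;\;a_{12}=w_3.
$$
In particular, its graph is isotropic. By (\ref{null}), we have
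$$
p_{123}=u_1w_1+u_2w_2+u_3w_3=-w_0.
$$
Now Proposition \ref{spinor} and (\ref{seven}) give $\det(I+A^*A)=(1+|z|^2)^{14}$, which
is (\ref{round}) for $d=14$.

It remains to prove the last assertion. Let $f$ be a holomorphic sphere of constant
curvature and degree $d$ that consists of isotropic $3$-planes for the standard product.
Take an orthonormal basis of $f(0)$, the conjugate vectors and a real unit vector
orthogonal to all of them. In the resulting unitary coordinates the quadratic form is
(\ref{form}), and $f(0)$ is the graph of zero. Thus near $z=0$ the subspace $f(z)$ is the
graph of $A(u(z),a(z))$, where $u$ and $a$ are holomorphic. By (\ref{metric}) and
Proposition \ref{spinor}, the metric induced by $f$ is twice the one induced by the curve
$$
[1:u_1:u_2:u_3:a_{12}:a_{13}:a_{23}:p_{123}]
$$
in $\CP^7$. This curve has constant curvature $8/d$, and Calabi's theorem gives
$d/2\leq 7$.\qed\vspace{1.5ex}

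\noindent{\it Proof of Theorem \ref{second}.} We claim that there are $u\in\C^4$ and
$x\in\C^3$ such that
\be\label{constraints}
x\cdot x=1,\;\;\;a(x)u=iu
\ee
and
\be\label{values}
\begin{array}{rcl}
(|u_1|^2,|u_2|^2,|u_3|^2,|u_4|^2)&=&(13,\,78,\,715,\,650),\vspace{1ex}\\
(|x_1|^2,|x_2|^2,|x_3|^2)&=&(286,\,1287,\,1066).
\end{array}
\ee
We divide the argument into four steps. The first three prove the claim.
\medskip

\noindent\emph{Step 1. The choice of an angle.} For $0<\theta<\pi/2$, set
$$
s_1=\frac{49}{64\cos^2\theta},\;\;\;s_3=\frac{25}{3136\sin^2\theta},\;\;\;
s_2=1-s_1-s_3.
$$
Let $(c_1,c_2,c_3)=(1033,32,253)$, and whenever $s_2>0$ define
$$
F(\theta)=\frac{c_1^2}{s_1}+\frac{c_2^2}{s_2}+\frac{c_3^2}{s_3}.
$$
If $\sin^2\theta_1=1/22$, then at $\theta_1$ we have
$(s_1,s_2,s_3)=(3773,106,825)/4704$. Hence
\begin{eqnarray*}
F(\theta_1)&=&4704\Big(\frac{1067089}{3773}+\frac{1024}{106}+\frac{64009}{825}\Big)\\
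&<&4704\,(283+9.7+77.6)=1741891.2<1742400=1320^2.
\end{eqnarray*}
Since $s_2\to-\infty$ as $\theta\to 0$, the function $s_2$ has a largest zero $\theta_0$
in $(0,\theta_1)$. On $(\theta_0,\theta_1]$ the three $s_j$ are positive and $F$ is
continuous, and $F\to+\infty$ as $\theta\to\theta_0$. Therefore, we can fix $\theta$ in
this interval such that
\be\label{F}
F(\theta)=1320^2.
\ee

\noindent\emph{Step 2. The vector $u$.} Consider the unit vectors
$$
\nu=(\sqrt{s_1},\sqrt{s_2},\sqrt{s_3})\;\;\;\mbox{and}\;\;\;
\omega=(\cos\theta,0,\sin\theta).
$$
Then $\nu_1\omega_1=7/8$, $\nu_2\omega_2=0$ and $\nu_3\omega_3=5/56$. Let $u$ be
$\sqrt{1456}$ times the vector given by Lemma \ref{eigen}. Then $a(\nu)u=iu$ and
$$
\diag\big(|u_1|^2,\ldots,|u_4|^2\big)=364\Big(I-\frac78D_1-\frac{5}{56}D_3\Big)
=\diag(13,78,715,650).
$$

\noindent\emph{Step 3. The vector $x$.} Set $\rho=\sqrt{1319}$ and define $e\in\R^3$ by
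$$
2\rho\,\nu_je_j=1318\,s_j-c_j,\;\;\;1\leq j\leq 3.
$$
Since $\sum_js_j=1$ and $\sum_jc_j=1318$, the vector $e$ is orthogonal to $\nu$. Using
(\ref{F}), we obtain
$$
4\rho^2\|e\|^2=\sum_{j=1}^3\frac{(1318\,s_j-c_j)^2}{s_j}=F(\theta)-1318^2
=1320^2-1318^2=4\cdot 1319.
$$
Thus $e$ is a unit vector. The vector $x$ given by Lemma \ref{turn} satisfies
(\ref{constraints}), and (\ref{moduli}) becomes
$$
|x_j|^2=1319-1318\,s_j+(1318\,s_j-c_j)=1319-c_j.
$$
These are the values in (\ref{values}), and the claim has been proved.
\medskip

\noindent\emph{Step 4. The curve.} Take $(h_1,h_2,h_3,h_4)=(1,2,4,6)$, whose sum is $13$,
and define
$$
u_j(z)=u_jz^{h_j}\;\;\;\mbox{and}\;\;\;a_{jk}(z)=a(x)_{jk}\,z^{h_j+h_k}.
$$
Let $f(z)\in G(4,9)$ be the graph of $A(z)=A(u(z),a(z))$. By (\ref{selfdual}) and
(\ref{constraints}), we have $p(z)=z^{13}$ and
$$
p_{ijk}(z)=\pm\sqrt{-1}\,u_l\,z^{13-h_l}\;\;\;\mbox{if}\;\;\{i,j,k,l\}=\{1,2,3,4\}.
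$$
Writing $t=|z|^2$, we obtain from (\ref{values}) that
\begin{eqnarray*}
\sum_j|u_j(z)|^2&=&13t+78t^2+715t^4+650t^6,\\
\sum_{j<k}|a_{jk}(z)|^2&=&286(t^3+t^{10})+1287(t^5+t^8)+1066(t^6+t^7),\\
\sum_{i<j<k}|p_{ijk}(z)|^2&=&650t^7+715t^9+78t^{11}+13t^{12}.
\end{eqnarray*}
The coefficients of $(1+t)^{13}$ are $1,13,78,286,715,1287,1716$ followed by the same
numbers in reverse order, and $650+1066=1716$. Hence the three sums and $1+t^{13}$ add
up to $(1+t)^{13}$. Proposition \ref{spinor} now gives
$$
\det(I+A^*A)=(1+|z|^2)^{26},
$$
which is (\ref{round}) for $d=26$.\qed\vspace{1.5ex}

\noindent{\it Proof of Corollary \ref{list}.} Passing to the annihilator is a holomorphic
isometry of $G(m,n)$ onto $G(n-m,n)$. The maps $V\mapsto V\oplus 0$ and
$V\mapsto V\oplus\C$ are holomorphic isometric embeddings of $G(m,n)$ into $G(m,n+1)$
and $G(m+1,n+1)$. Thus Theorem \ref{first} gives spheres of constant curvature and degree
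$14$ in the first two Grassmannians of the list, which have dimension $12$. Theorem
\ref{second} gives such spheres of degree $26$ in the other five, whose dimensions are
$20,20,24,25$ and $24$.\qed

\section{Minimal surfaces with Gauss image of constant curvature}

Let $g=\re\int\varphi\,dz$ be a conformal minimal immersion into $\R^N$, $N\geq 3$. Up to
conjugation, its Gauss map is the holomorphic curve $[\varphi]$ in the quadric
$$
Q^{N-2}=\{[x]\in\CP^{N-1}:x\cdot x=0\};
$$
see \cite{HO}. If the Gauss image has constant curvature, then by Calabi's theorem it is
part of a Veronese curve of degree $d\leq N-1$ that lies in the quadric. The least value
that its curvature could take is thus $4/(N-1)$.

Equations (\ref{seven}) and (\ref{null}) say that this value is attained for $N=8$. The
following result places that fact among the other dimensions. The case of odd $N$ is
classical. Veronese curves in quadrics are described in terms of symmetric matrices in
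\cite{CXX1}, where many examples are constructed, and we make no claim of priority for
the individual curves in quadrics that appear below.

\begin{theorem}\po\label{gauss}
Let $N\geq 3$. If $N\neq 4,6$, then there is a complete minimal surface in $\R^N$ whose
Gauss image has constant curvature $4/(N-1)$. If $N=4$ or $N=6$, there is no such
surface, not even locally.
\end{theorem}

\proof Set $d=N-1$. For the existence it suffices to find a polynomial curve $\varphi$ in
$\C^N$ such that
\be\label{phi}
\|\varphi\|^2=(1+|z|^2)^d\;\;\;\mbox{and}\;\;\;\varphi\cdot\varphi=0.
\ee
In fact, the surface $g\colon\C\to\R^N$ then has the complete metric
$\frac12(1+|z|^2)^d|dz|^2$, and its Gauss image has curvature $4/d$.

For $0\leq j<d/2$, consider the curve in $\C^2$ given by
$$
\varphi^j=\frac{1}{\sqrt2}\big(v_j+v_{d-j},\;i(v_j-v_{d-j})\big),
$$
and if $d$ is even set $\varphi^{d/2}=v_{d/2}$. We turn each of these curves through its
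own angle and form the orthogonal sum
$$
\varphi=\bigoplus_{0\leq j\leq d/2}e^{i\theta_j}\varphi^j.
$$
The first equation in (\ref{phi}) holds for all angles, while
$\varphi^j\cdot\varphi^j=2{d\choose j}z^d$ for $j<d/2$. We distinguish several cases:
\medskip

\noindent\emph{Case 1.} Assume that $d$ is even. For $\theta_j=j\pi/2$, we have
$$
\varphi\cdot\varphi=z^d\sum_{j=0}^d(-1)^j{d\choose j}=0.
$$

\noindent\emph{Case 2.} Assume that $d\geq 9$ is odd. We need angles for which
$$
\sum_{j<d/2}{d\choose j}e^{2i\theta_j}=0,
$$
that is, a closed plane polygon with sides of lengths ${d\choose j}$, $j<d/2$. These
lengths add up to $2^{d-1}$, so the polygon exists provided that
$$
{d\choose (d-1)/2}\leq 2^{d-2}.
$$
For $d=9$ this reads $126\leq 128$. When $d$ is replaced by $d+2$, the quotient of the
left side by the right side is multiplied by $(d+2)/(d+3)$. Hence the inequality holds
for every odd $d\geq 9$.
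\medskip

\noindent\emph{Case 3.} Assume that $d=7$. Here the polygon does not close, and we use
instead the polynomials in the proof of Theorem \ref{first}. By (\ref{seven}) and
(\ref{null}), the curve
$$
\varphi=\bigoplus_{j=0}^3\frac{1}{\sqrt2}\big(u_j+w_j,\;i(u_j-w_j)\big)
$$
satisfies (\ref{phi}).
\medskip

For the nonexistence, observe that by Calabi's theorem and analytic continuation even a
local surface as in the statement yields a polynomial solution of (\ref{phi}). If $N=6$,
then the quadric is the Pl\"ucker image of $G(2,4)$, and we would obtain a holomorphic
sphere of constant curvature and degree five in $G(2,4)$. This is impossible, since by
\cite{LY} the degree of such a sphere is at most four. If $N=4$, then the quadric is the
Segre image of $\CP^1\times\CP^1$. Thus in suitable unitary coordinates
$\varphi=\alpha\otimes\beta$, where $\alpha$ and $\beta$ are polynomial curves in $\C^2$,
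and
$$
\|\alpha\|^2\|\beta\|^2=(1+z\bar z)^3.
$$
Since $1+z\bar z$ is irreducible in $\C[z,\bar z]$, one of the two factors is a constant
multiple of $(1+z\bar z)^r$ with $r\geq 2$. This contradicts Calabi's theorem for
$\CP^1$.\qed\vspace{1.5ex}

The two exceptional dimensions help to explain why the conjecture looked plausible. In
$G(2,4)=Q^4$ it amounts to the absence of the extremal Gauss image for $N=6$. That
obstruction disappears at $N=8$, and by triality $Q^6$ is precisely the manifold of
isotropic $3$-planes in $\C^7$. The Gauss map of the minimal surface in Case 3 is, under
this identification, the sphere of Theorem \ref{first}.

\begin{thebibliography}{99}

\bibitem{BJRW} J. Bolton, G. R. Jensen, M. Rigoli and L. M. Woodward,
\emph{On conformal minimal immersions of $S^2$ into $\CP^n$},
Math. Ann. {\bf 279} (1988), 599--620.

\bibitem{Ca} E. Calabi,
\emph{Isometric imbedding of complex manifolds},
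Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem{Car} \'E. Cartan,
\emph{The theory of spinors}, Hermann, Paris, 1966.

\bibitem{CXX1} Q.-S. Chi, Z. Xie and Y. Xu,
\emph{Structure of minimal 2-spheres of constant curvature in the complex hyperquadric},
Adv. Math. {\bf 391} (2021), 107967.

\bibitem{CXX2} Q.-S. Chi, Z. Xie and Y. Xu,
\emph{Fano 3-folds and classification of constantly curved holomorphic 2-spheres of
degree 6 in the complex Grassmannian $G(2,5)$}, preprint (2022).

\bibitem{CZ} Q.-S. Chi and Y. Zheng,
\emph{Rigidity of pseudo-holomorphic curves of constant curvature in Grassmann manifolds},
Trans. Amer. Math. Soc. {\bf 313} (1989), 393--406.

\bibitem{DV} M. Dajczer and Th. Vlachos,
\emph{The associated family of an elliptic surface and an application to minimal
submanifolds}, Geom. Dedicata {\bf 178} (2015), 259--275.

\bibitem{DHZ} L. Delisle, V. Hussin and W. J. Zakrzewski,
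\emph{Constant curvature solutions of Grassmannian sigma models: (1) Holomorphic
solutions}, J. Geom. Phys. {\bf 66} (2013), 24--36.

\bibitem{HO} D. Hoffman and R. Osserman,
\emph{The geometry of the generalized Gauss map},
Mem. Amer. Math. Soc. {\bf 28} (1980), no. 236.

\bibitem{JP} X. Jiao and J. Peng,
\emph{Classification of holomorphic spheres of constant curvature in complex Grassmann
manifold $G_{2,5}$}, Differential Geom. Appl. {\bf 20} (2004), 267--277.

\bibitem{JJ} Z. Jie and X. Jiao,
\emph{Veronese classification of constant-curvature minimal two-spheres in complex
hyperquadrics}, arXiv:2611.34191.

\bibitem{LY} Z.-Q. Li and Z.-H. Yu,
\emph{Constant curved minimal 2-spheres in $G(2,4)$},
Manuscripta Math. {\bf 100} (1999), 305--316.

\bibitem{PR} R. Pacheco and M. U. Rehman,
\emph{Constantly curved minimal immersions of the two-sphere in unitary groups},
arXiv:2609.12962.

\bibitem{Yo} D. C. Youla,
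\emph{A normal form for a matrix under the unitary congruence group},
Canad. J. Math. {\bf 13} (1961), 694--704.

\end{thebibliography}

\end{document}
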